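\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\ii}{\mathrm i}
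\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\M}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}
\title{Generalized Airy resolvents and algebraic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bertola, Dubrovin and Yang constructed the regular solutions of the topological ODE of a simple Lie algebra as recursively defined asymptotic series. We prove that these series become algebraic functions when their $k$-th term is integrated $k$ times. The underlying curve is the preimage, in a Cartan subalgebra, of a line in the orbit space of the Weyl group, and it passes through the point $\frac{\ii}2\sum_{\alpha>0}\cot\frac{\pi\hgt\alpha}{h+1}\,\alpha^\vee$. This gives a closed formula for the one-point Fan--Jarvis--Ruan--Witten invariants in all genera and all types. In particular it proves the algebraicity and duality conjectures of Dubrovin, Yang and Zagier in the remaining cases $E_7$ and $E_8$. The algebraicity extends to the deformation of the topological ODE along the Kostant slice.
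\end{abstract}

{\small\noindent\textbf{Keywords.} simple Lie algebra; topological ODE; generalized Airy resolvent; algebraic function; Stokes factor; FJRW invariant.}

\section{Introduction}

The aim of this paper is to express the generalized Airy resolvents of an arbitrary simple Lie algebra through one explicit algebraic curve. We first recall their definition.

\subsection{Generalized Airy resolvents and their algebraic curve}

Let $\g$ be a complex simple Lie algebra of rank $n$, with Cartan subalgebra $\h$, Weyl group $W$, Coxeter number $h$ and exponents $1=m_1\le\dots\le m_n=h-1$. Throughout, $N:=h+1$. The invariant form $(\cdot|\cdot)$ is normalized by $(\theta|\theta)=2$ for the highest root $\theta$, and is used to identify each Cartan subalgebra with its dual. Let $I_+,\rho,I_-$ be the principal $sl_2$-triple, where $\rho\in\h$ is half the sum of the positive coroots. The height of a root is $\hgt\alpha=\alpha(\rho)$. Put
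$$\Lambda=\Lambda(\lambda)=I_++\lambda E_{-\theta}.$$
The \emph{principal degree} is the eigenvalue of $\gr=h\lambda\p_\lambda+\ad_\rho$. The loop algebra $\g[\lambda,\lambda^{-1}]$ is the orthogonal direct sum of $\Img\ad_\Lambda$ and the abelian subalgebra $\Ker\ad_\Lambda$. The latter has a $\CC[\lambda,\lambda^{-1}]$-basis $\Lambda_{m_a}\in\g[\lambda]$ with
\begin{equation}\label{norm}
\Lambda_1=\Lambda,\qquad\deg\Lambda_{m_a}=m_a,\qquad(\Lambda_{m_a}|\Lambda_{m_b})=h\lambda\,\delta_{a+b,n+1}.
\end{equation}
See \cite{Ko1,DS,BDY1} for these facts.

The \emph{topological ODE of $\g$-type} is
\begin{equation}\label{top}
M'=[M,\Lambda],\qquad{}'=d/d\lambda.
\end{equation}
By the main theorem of \cite{BDY1}, its solutions regular at infinity have a unique basis of the form
\begin{equation}\label{airy}
M_a=\lambda^{-\frac{m_a}h}\sum_{k\ge0}M_{a,k},\qquad M_{a,0}=\Lambda_{m_a},\qquad\deg M_{a,k}=m_a-Nk,
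\end{equation}
where $M_{a,k}\in\g[\lambda,\lambda^{-1}]$ and $a=1,\dots,n$. These series are the \emph{generalized Airy resolvents}. In \cite{BDY1} their terms are found by a recursion. No integer power of $\lambda$ occurs in \eqref{airy}, so termwise integration $\p_\lambda^{-1}$ is unambiguous.

\begin{definition}
The \emph{integrated resolvents} of $\g$-type are the series
$$K_a=\sum_{k\ge0}\p_\lambda^{-k}\big(\lambda^{-\frac{m_a}h}M_{a,k}\big),\qquad a=1,\dots,n.$$
\end{definition}
One recovers $M_a$ from $K_a$ by differentiating the term of principal degree $-k$ exactly $k$ times.

Choose a basis $\gamma^1,\dots,\gamma^n$ of $\Ker\ad_{I_-}$ with $\deg\gamma^i=-m_i$ and $\gamma^n=E_{-\theta}$. By Kostant \cite{Ko2}, all elements $I_++\sum q_j\gamma^j$ are regular, and the invariant polynomials on $\g$ have generators $P_i$ of degree $m_i+1$ such that $P_i(I_++\sum q_j\gamma^j)=q_i$. The centralizer $\ft$ of $\Lambda(1)$ is a Cartan subalgebra with basis $t_a=\Lambda_{m_a}(1)$ \cite{Ko1}. For $v\in\CC^n$ the conditions
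\begin{equation}\label{curve}
P_i(\xi)=v_i+\lambda\,\delta_{in}\quad(i=1,\dots,n),\qquad\lambda^{-\frac1h}\xi\to\Lambda(1)\quad(\lambda\to\infty)
\end{equation}
single out a branch $\xi=\xi(\lambda;v)$ of a $\ft$-valued algebraic function. We write $\xi_a=(t_a|\xi)$. Finally, put
\begin{equation}\label{star}
\xi^*=\frac{\ii}2\sum_{\alpha>0}\cot\Big(\frac{\pi\hgt\alpha}{h+1}\Big)\,\alpha^\vee\in\h,\qquad v_i^*=P_i(\xi^*).
\end{equation}

\begin{theorem}\label{main}
Let $\g$ be any simple Lie algebra.

1) Expand $\xi_a(\lambda;v^*)=\sum_{j\ge-1}c_{a,j}\,\lambda^{-j/h}$. Then
$$(M_a|\Lambda)=\sum_{j\ge-1}c_{a,j}\,\p_\lambda^{\,j+1}\lambda^{-j/h}.$$

2) The integrated resolvents converge for large $|\lambda|$ and are algebraic functions. More precisely, there are $\Gamma^1,\dots,\Gamma^n\in\g\oplus\lambda\g$ such that
$$K_a(\lambda)=\sum_{j=1}^n\Gamma^j(\lambda)\,\frac{\p\xi_a}{\p v_j}(\lambda;v^*),\qquad a=1,\dots,n.$$

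3) The finite singular points of $K_a$ are among the numbers $\frac1{h+1}\,\alpha(\Lambda(1))^{-h}$, where $\alpha$ is a root of $(\g,\ft)$.
\end{theorem}
\noindent The proof is completed in Sect.\,\ref{s3}. The polynomial $\Gamma^j=\sum_aK_a\,\p P_j/\p\xi_a$ has components only in the principal degrees from $m_j$ down to $1-h$. It is therefore determined by the finitely many $M_{a,k}$ with $k\le2h-2$.

\begin{example}
For $\g=sl_2(\CC)$ we have $\xi^*=\frac{\ii}{2\sqrt3}\sm100{-1}$, $v^*=-\frac1{12}$ and $\xi_1=2\sqrt{\lambda+v}$. The divergent Airy resolvent corresponds to
$$K_1=\frac1{\sqrt{\lambda-\frac1{12}}}\begin{pmatrix}\frac12&1\\ \lambda-\frac13&-\frac12\end{pmatrix}.$$
\end{example}

\subsection{The deformed topological ODE}

The algebraicity is a special case of a statement about the family of equations
\begin{equation}\label{def}
\e M'=[M,A],\qquad A=\Lambda+\sum_{i=1}^nq_i\gamma^i.
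\end{equation}
Let $\hbar$ be one more variable. Extend the principal degree to a \emph{weight} by giving $q_i$, $\e$, $\hbar$ the weights $m_i+1$, $h+1$, $1$. For a series in $\hbar$ define
$$\Q\Big(\sum_k\hbar^kf_k(\lambda;q)\Big)=\sum_k\e^k\,\p_\lambda^kf_k(\lambda;q).$$
The map $\Q$ preserves weights, and it is bijective on series containing no integer power of $\lambda$.

\begin{theorem}\label{family}
1) Equation \eqref{def} has a unique solution $M_a(\lambda;q,\e)\in\lambda^{-m_a/h}\g[q,\e]((\lambda^{-1}))$ of weight $0$ that equals $\lambda^{-m_a/h}\Lambda_{m_a}$ at $q=0$, $\e=0$.

2) There are polynomials $v_i(q,\hbar)$ of weight $m_i+1$, with $v_i(q,0)=q_i$, such that for all $a$
$$(M_a|A)=\Q\big(\xi_a(\lambda;v(q,\hbar))\big).$$

3) There are $\Gamma^j\in\g[\lambda,q,\hbar]$ of weight $m_j$, at most linear in $\lambda$, such that for all $a$
$$M_a=\Q\Big(\sum_j\Gamma^j\,\frac{\p\xi_a}{\p v_j}(\lambda;v(q,\hbar))\Big).$$
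\end{theorem}
\noindent This is proved in Sect.\,\ref{s2}, without using the classification. Clearly $M_a(\lambda;0,1)$ is the series \eqref{airy}, and $K_a$ is the value of $\Q^{-1}M_a$ at $q=0$, $\hbar=1$. So parts 1) and 2) of Thm.\,\ref{main} reduce to the identity $v(0,1)=v^*$. We derive it from the Stokes phenomenon for \eqref{top}; the last step of that argument is case by case.

\subsection{Relation to earlier work}

The series $(M_a|\Lambda)$ generate the one-point Fan--Jarvis--Ruan--Witten (FJRW) invariants of $\g$-type \cite{BDY2}. In type $A$ an integral formula for these numbers goes back to Br\'ezin and Hikami \cite{BH}.

The closest earlier work is that of Dubrovin, Yang and Zagier \cite{DYZ}. They made two conjectures for simply-laced $\g$. First, the one-point invariants, multiplied by suitable Pochhammer symbols, have an algebraic generating function. Second, these invariants are the values of the calibration of the Frobenius manifold at one special point. They proved both for $A_n$ and $D_n$ using wave functions, and for $E_6$ using the topological ODE. To our knowledge $E_7$ and $E_8$ have remained open. Thm.\,\ref{main} proves both conjectures for every $\g$ (Cor.\,\ref{fjrw}). It also gives the special point by the single formula \eqref{star} and covers the whole resolvent, and Thm.\,\ref{family} extends the algebraicity to $n$ parameters.

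Several of our tools are borrowed. Sect.\,\ref{s2} uses the dressing of Drinfeld and Sokolov \cite{DS}, and the module $\M$ introduced there imitates the Brieskorn lattice in K.\,Saito's theory \cite{Sa}. The description of Stokes factors by means of the Coxeter plane and Steinberg's cross-section is due to Guest and Ho \cite{GH}, for the $tt^*$-Toda equations. The rigidity of the Stokes data of Airy connections, of which Lemma \ref{stokes} is an explicit form, was proved by Hohl and Jakob \cite{HJ}.

\paragraph{Organization of the paper.} Sects.\,\ref{s2} and \ref{s3} contain the proofs of Thms.\,\ref{family} and \ref{main}. Examples are given in Sect.\,\ref{s4}. Sect.\,\ref{s5} treats the FJRW invariants and the conjecture of \cite{BDY1} on dominant equations.

\section{Proof of Theorem \ref{family}}\label{s2}

Put $\nabla=\e\p_\lambda+\ad_A$ and $\p_i=\p/\p q_i$. Let $\pr:\g\to\ft$ be the orthogonal projection. We write $\Ker$ and $\Img$ for the kernel and image of $\ad_\Lambda$ on formal series in $\lambda^{-1/h}$. Both are preserved by $\gr$. Note that
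$$\lambda^{-m_a/h}\Lambda_{m_a}=\lambda^{-\ad_\rho/h}\,t_a.$$

\subsection{Construction of the solutions}

We have $\nabla=\frac\e{h\lambda}\gr+\ad_{\Lambda+X}$, where $X=\sum q_i\gamma^i-\frac\e{h\lambda}\rho$ has only components of negative principal degree. Hence there are $U,\Xi\in\g[q,\e]((\lambda^{-1}))$, of weights $0$ and $1$, such that
\begin{equation}\label{dress}
e^{-\ad_U}\,\nabla\,e^{\ad_U}=\frac\e{h\lambda}\gr+\ad_\Xi,\qquad\Xi\in\Ker,
\end{equation}
and such that $U$ and $\Xi-\Lambda$ have only components of negative principal degree. Indeed, in degree $-k$ this equation prescribes $\Xi_{-k}-[\Lambda,U_{-k-1}]$ in terms of earlier components, and it is solved by the decomposition $\Ker\oplus\Img$.

The series $M_a=e^{\ad_U}\lambda^{-\ad_\rho/h}t_a$ then solves \eqref{def}. The operator \eqref{dress} preserves $\Ker$ and $\Img$. It is injective on $\Img$, because its leading part is $\ad_\Lambda$. On $\Ker$ it annihilates only the elements of principal degree $0$, and such an element of weight $0$ does not depend on $q,\e$. This proves part 1).

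Let $\mathcal P=\g[\lambda,q,\e]$. For $X\in\mathcal P$ define the $\ft$-valued series
$$\av X=\pr\big(\lambda^{\ad_\rho/h}e^{-\ad_U}X\big),\qquad\text{so that}\quad(t_a|\av X)=(M_a|X).$$
Put $H=\av A$. By \eqref{def} and the invariance of the form,
\begin{equation}\label{der}
\e\av X'=\av{\nabla X},\qquad\text{and}\qquad\av Y'=\av{Y'}\quad\text{if }[A,Y]=0.
\end{equation}
In particular $H'=\av{E_{-\theta}}$.

At $\e=0$ equation \eqref{dress} says that $A=e^{\ad_U}\Xi$. So the $\ft$-valued series $\lambda^{\ad_\rho/h}\Xi$ is conjugate to $A$, and therefore it is $\xi(\lambda;q)$. Gradients of invariant polynomials are equivariant and $\grad P_j(\xi)\in\ft$. Hence $(\grad P_j(A)|X)=(\grad P_j(\xi)|\av X)$ at $\e=0$. By \eqref{curve} we also have $(\grad P_j(\xi)|\p_i\xi)=\delta_{ij}$. Thus
\begin{equation}\label{class}
H|_{\e=0}=\xi(\lambda;q),\qquad\av X|_{\e=0}=\sum_j\big(\grad P_j(A)\,\big|\,X|_{\e=0}\big)\,\p_j\xi(\lambda;q).
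\end{equation}

\subsection{A finitely generated module}

Let $\mathcal Z=\{Y\in\mathcal P:[A,Y]=0\}$ and $\mathcal Z_0=\bigoplus_a\CC[\lambda]\Lambda_{m_a}$.

\begin{lemma}\label{dec}
Setting $q=0$, $\e=0$ maps $\mathcal Z$ onto $\mathcal Z_0$. Moreover,
\begin{equation}\label{dec1}
\g[\lambda]=[\Lambda,\g[\lambda]]+\mathcal Z_0+\textstyle\sum_i\CC\gamma^i,\qquad\mathcal P=\p_\lambda\mathcal Z+\nabla\mathcal P.
\end{equation}
\end{lemma}

\begin{proof}
The elements $\grad P_j(A)$ lie in $\mathcal Z$, have weight $m_j$, and satisfy $(\grad P_j(A)|\gamma^i)=\delta_{ij}$. So the $\grad P_j(\Lambda)$ form a basis of $\bigoplus_a\CC\Lambda_{m_a}$, which proves the first claim. It also follows that the matrix $(\Lambda_{m_a}|\gamma^i)$ is constant and invertible. Hence, for every $\lambda_0\in\CC$, the $\Lambda_{m_a}(\lambda_0)$ form a basis of the centralizer of the regular element $\Lambda(\lambda_0)$.

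Put $\pi(X)=\big((X|\Lambda_{m_a})\big)_{a=1}^n$. The sequence
$$\g[\lambda]\xrightarrow{\ \ad_\Lambda\ }\g[\lambda]\xrightarrow{\ \pi\ }\CC[\lambda]^n\longrightarrow0$$
is exact at every $\lambda_0$, hence exact. The $\pi(\gamma^i)$ span $\CC^n$, and $\pi(\mathcal Z_0)=\lambda\CC[\lambda]^n$ by \eqref{norm}. This gives the first equality in \eqref{dec1}.

If $Y\in\mathcal Z_0$ has principal degree $j$, then $j>0$ and $h\lambda Y'=jY-[\rho,Y]$. The last term is orthogonal to the abelian algebra $\Ker$. So $\pi(Y')=\frac j{h\lambda}\pi(Y)$, and $\g[\lambda]=\p_\lambda\mathcal Z_0+[\Lambda,\g[\lambda]]$. This is the second equality modulo $(q,\e)$. Both sides of that equality are graded $\CC[q,\e]$-modules with weights bounded below, so it follows by induction on the weight.
\end{proof}

Let $\M=\{\av X:X\in\mathcal P\}$. If $X=Y'+\nabla Z$ with $Y\in\mathcal Z$, then $\av X=\av{Y+\e Z}'$ by \eqref{der}. Thus $\M$ is stable under $\p_\lambda^{-1}$. By \eqref{der} it is also stable under $\e\p_\lambda$. So $\M$ is a graded module, with weights bounded below, over
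$$R=\CC[q,\hbar,z],\qquad\hbar\text{ acting as }\e\p_\lambda,\qquad z\text{ acting as }\p_\lambda^{-1}.$$
Here $z$ has weight $h$, and $\hbar z$ acts as $\e$. Let $R_+=(q,\hbar,z)$.

\begin{lemma}\label{gen}
The series $\p_1H,\dots,\p_nH$ lie in $\M$ and generate it over $R$. Also $\p_nH=H'$.
\end{lemma}

\begin{proof}
By \eqref{der}, $\av{\nabla Z}=\hbar\av Z$ for $Z\in\mathcal P$, and $\av Y=z\av{Y'}$ for $Y\in\mathcal Z$. So $\av X\in R_+\M$ whenever $X\in(q,\e)\mathcal P+\nabla\mathcal P+\mathcal Z$. By Lemma \ref{dec}, the $\av{\gamma^i}$ therefore span $\M/R_+\M$.

Write $\gamma^i=Y'+\nabla Z$ with $Y\in\mathcal Z$, and put $B=Y+\e Z$. Then $\nabla B=\e\gamma^i$, which means that $\e\p_i+\ad_B$ commutes with $\nabla$. Hence $(\e\p_i+\ad_B)M_a$ solves \eqref{def}. Its image under $e^{-\ad_U}$ has the form $[X,\lambda^{-m_a/h}\Lambda_{m_a}]$ for some series $X$. This is orthogonal to $\Ker$, so it lies in $\Img$, where \eqref{dress} is injective. We conclude that $\e\p_iM_a=[M_a,B]$. Therefore
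$$\e(\p_iM_a|A)=(M_a|[B,A])=\e(M_a|[Z,A]),$$
and so
$$\p_iH=\av{\gamma^i-[A,Z]}=\av{\gamma^i}-\hbar\av Z+\hbar z\av{Z'}\equiv\av{\gamma^i}\pmod{R_+\M}.$$
The graded Nakayama lemma gives the first claim. For $i=n$ we may take $Y=A$ and $Z=0$, which gives the second.
\end{proof}

\subsection{The transport equation}

\noindent\emph{Proof of parts 2) and 3).} The element $h\lambda H'=\av{h\lambda E_{-\theta}}$ of $\M$ has weight $1$, and $\p_iH$ has weight $-m_i$. By Lemma \ref{gen}, $h\lambda H'$ is a combination of the $\p_iH$ with coefficients in $R$ of weight $m_i+1$. We have $m_i+1<h$ for $i<n$, while $m_n+1=h$. So $z$ can occur only in the last coefficient, and only through a constant multiple of $z$. Since $z\p_nH=H$, we get
$$h\lambda H'=\sum_iu_i(q,\hbar)\,\p_iH+\kappa H,\qquad\kappa\in\CC,\quad u_i(0,0)=0.$$
At $q=0$, $\e=0$ we have $H=\lambda^{1/h}\Lambda(1)$, so $\kappa=1$. Now compare with the homogeneity relation
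$$h\lambda H'+\sum_i(m_i+1)q_i\,\p_iH+N\e\,\p_\e H=H.$$
It follows that $\e\p_\e H=\sum_i\tilde u_i(q,\hbar)\,\p_iH$, with polynomials $\tilde u_i$ of weight $m_i+1$.

The map $\Q$ commutes with $q_i$, $\p_i$ and $\p_\lambda^{\pm1}$. It turns multiplication by $\hbar$ into $\e\p_\lambda$, and $\hbar\p_\hbar$ into $\e\p_\e$. So $\widetilde H=\Q^{-1}H$ satisfies $\hbar\p_\hbar\widetilde H=\sum\tilde u_i\,\p_i\widetilde H$, where $\hbar$ is now an ordinary variable. By \eqref{class}, $\widetilde H=\xi(\lambda;q)$ at $\hbar=0$. The $\p_i\xi$ are linearly independent, so $\tilde u_i(q,0)=0$. Writing $\tilde u_i=\hbar w_i$ we obtain
\begin{equation}\label{transport}
\p_\hbar\widetilde H=\sum_iw_i(q,\hbar)\,\p_i\widetilde H,\qquad\widetilde H|_{\hbar=0}=\xi(\lambda;q).
\end{equation}
The essential point is that the polynomials $w_i$ do not involve $\lambda$.

Let $v_j\in\CC[q][[\hbar]]$ be the solution of the same equation with initial value $q_j$. It is homogeneous of weight $m_j+1$, hence a polynomial. By the chain rule $\xi(\lambda;v(q,\hbar))$ solves \eqref{transport}. A solution in power series in $\hbar$ is unique, so $\widetilde H=\xi(\lambda;v(q,\hbar))$. This proves part 2).

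By Lemma \ref{gen} and part 2), every element of $\Q^{-1}\M$ is a $\CC[q,\hbar]$-combination of the series $(z^k\p_j\xi)(\lambda;v(q,\hbar))$. By \eqref{class}, the module $\sum_j\CC[\lambda,q]\,\p_j\xi$ equals $\M|_{\e=0}$, so it is stable under $z$. Hence
$$\Q^{-1}\M\subset\sum_j\CC[\lambda,q,\hbar]\,\frac{\p\xi}{\p v_j}(\lambda;v(q,\hbar)).$$
Apply this to $\av X$, with $X$ running through a homogeneous basis of $\g$. This gives $\Gamma^j$ of weight $m_j$ as in part 3). A term divisible by $\lambda^2$ would have weight at least $2h-(h-1)>m_j$. Thm.\,\ref{family} is proved.\hfill$\square$

\section{Proof of Theorem \ref{main}}\label{s3}

In this section $q=0$. Nothing below depends on the scaling of $E_{-\theta}$.

\subsection{Singular points}

Let $K=\Q^{-1}M_a$ and $Y=\p_\lambda^{-1}K$. The Leibniz rule gives $\lambda\,\Q K=\Q(\lambda K-\hbar\p_\hbar Y)$. Since $Y$ has weight $h$, we have $\hbar\p_\hbar Y=hY-[\rho,Y]-h\lambda K$. Thus \eqref{def} becomes
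\begin{equation}\label{fuchs}
\big(\hbar+\ad_{\Lambda(N\lambda)}\big)Y'=\big[E_{-\theta},\,hY-[\rho,Y]\big].
\end{equation}
The nonzero eigenvalues of $\ad_{\Lambda(N\lambda)}$ are $(N\lambda)^{1/h}\alpha(\Lambda(1))$. So for $\hbar=\pm1$ the linear system \eqref{fuchs} is nonsingular outside the points $\frac1N\alpha(\Lambda(1))^{-h}$. This proves part 3). The same conclusion holds for $\xi_a(\lambda;v(0,\pm1))$, whose derivative is $(K|E_{-\theta})$.

\subsection{Stokes factors}

Let $G\subset GL(\g)$ be the adjoint group and $\widetilde G$ its simply connected cover. Put
$$\omega=e^{2\pi\ii/h},\qquad\zeta=e^{2\pi\ii/N},\qquad\dot c=\omega^{\ad_\rho},\qquad\Theta=\zeta^{\ad_\rho}.$$
Then $\dot c^{\,h}=\Theta^N=1$ and $\dot c\,t_a=\omega^{m_a}t_a$. Let $c$ be the restriction of $\dot c$ to $\ft$. It has no nonzero fixed vector, so $\pr\rho=0$.

We use the following description of the roots of $(\g,\ft)$, due to Steinberg and Kostant \cite{St1,Ko1}; see also \cite{GH}. There are angles $\vartheta_j=\vartheta_0+j\pi/h$ such that the sets
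$$\Delta_j=\{\alpha:e^{\ii\vartheta_j}\alpha(\Lambda(1))>0\},\qquad j\in\ZZ/2h,$$
partition the roots. Each $\Delta_j$ consists of mutually orthogonal roots. The union $\Delta_1\cup\dots\cup\Delta_h$ is a positive system with simple roots $\Delta_1\cup\Delta_h$. The product $c_j$ of the reflections in the roots of $\Delta_j$ maps $\Delta_k$ to $\Delta_{2j+h-k}$. Finally, $c=c_1c_h$, and $c$ maps $\Delta_k$ to $\Delta_{k+2}$. Let $U_\pm$ be the maximal unipotent subgroups and $w_0$ the longest Weyl group element for this positive system.

Put $w=\frac hN\lambda^{N/h}$. A $G$-valued function $\Psi=\lambda^{-\ad_\rho/h}\Phi(w)$ is a fundamental solution of \eqref{top} if and only if
\begin{equation}\label{wode}
\frac{d\Phi}{dw}=\Big(\frac{\ad_\rho}{Nw}-\ad_{\Lambda(1)}\Big)\Phi.
\end{equation}
The leading coefficient is regular semisimple and $\pr\rho=0$. The theory of Stokes data for $G$-connections \cite[Sect.\,2]{Bo} therefore gives the following. For each $j\in\ZZ$ there is a unique $G$-valued solution $\Phi_j$ such that $\Phi_j\,e^{w\ad_{\Lambda(1)}}\to1$ as $w\to\infty$ in closed subsectors of
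$$\Omega_j=\{\vartheta_j-\tfrac\pi2<\arg w<\vartheta_{j+1}+\tfrac\pi2\}.$$
Moreover $\Phi_j=\Phi_{j-1}S_j$, where $S_j$ lies in the product of the root subgroups of $\Delta_j$.

The functions $\Psi_j=\lambda^{-\ad_\rho/h}\Phi_j$ are entire in $\lambda$. Put
$$\sigma_j=\Psi_j(0),\qquad C=\sigma_0^{-1}\Theta\,\sigma_0,\qquad L=\pr\circ\,\sigma_0^{-1}:\ \h\to\ft.$$
By uniqueness, $\Phi_{j+2}(\omega w)=\dot c\,\Phi_j(w)\,\dot c^{-1}$. This reads $\Psi_{j+2}(\zeta\lambda)=\Theta\,\Psi_j(\lambda)\,\dot c^{-1}$, so $\sigma_{j+2}=\Theta\sigma_j\dot c^{-1}$. Consequently
\begin{equation}\label{C}
C^k=\sigma_0^{-1}\sigma_{2k}\,\dot c^{\,k},\qquad C=S_1S_2\,\dot c,\qquad C^{-1}=C^h=(S_1\cdots S_h)(S_{h+1}\cdots S_{2h}).
\end{equation}
In particular $C\in U_-U_+$. Let $\widetilde C$ be its lift to $U_-U_+\subset\widetilde G$.

\begin{lemma}\label{stokes}
The homomorphisms $\varphi_\alpha:SL_2\to\widetilde G$ attached to the simple roots can be chosen so that
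$$\widetilde C=\prod_{\alpha\in\Delta_1}\varphi_\alpha\sm1{-1}10\prod_{\alpha\in\Delta_h}\varphi_\alpha\sm1{-1}10,\qquad S_1S_{h+1}=\prod_{\alpha\in\Delta_1}\varphi_\alpha\sm01{-1}1.$$
\end{lemma}

\begin{proof}
The element $(S_1S_2)^{-1}\widetilde C$ represents $c$. Since $1-c$ is invertible, all representatives of $c$ are conjugate under the maximal torus. So we can choose the $\varphi_\alpha$ to make this element equal to $n_1n_h$, where $n_j=\prod_{\alpha\in\Delta_j}\varphi_\alpha\sm0{-1}10$. As $c_1\Delta_2=\Delta_h$, we get
$$\widetilde C=(S_1n_1)\,(n_1^{-1}S_2n_1)\,n_h=\prod_{\alpha\in\Delta_1}\varphi_\alpha\sm{s_\alpha}{-1}10\prod_{\alpha\in\Delta_h}\varphi_\alpha\sm{s_\alpha}{-1}10$$
for some numbers $s_\alpha$, with $S_1=\prod_{\Delta_1}\varphi_\alpha\sm1{s_\alpha}01$.

In the fundamental representation attached to $\alpha$, consider the diagonal matrix coefficient of $\widetilde C$ at the highest vector. For $\beta\ne\alpha$ the group $\varphi_\beta(SL_2)$ fixes this vector and the dual covector, so the coefficient is $s_\alpha$. It is also $1$, because $\widetilde C\in U_-U_+$. This proves the first formula.

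Next, $\sm1{-1}10=\sm1011\sm1{-1}01$, and the root subgroups of $\alpha$ and $-\beta$ commute for distinct simple roots. So the $U_-$-factor of $\widetilde C$ is $\prod\varphi_\alpha\sm1011$. By \eqref{C} its inverse is $S_{h+1}\cdots S_{2h}$. Comparing modulo $[U_-,U_-]$ gives $S_{h+1}=\prod_{\Delta_1}\varphi_\alpha\sm10{-1}1$, and the second formula follows.
\end{proof}

Put $\widetilde\Theta=\sigma_0\widetilde C\sigma_0^{-1}$. It is a lift of $\Theta$, so it lies in the maximal torus of $\h$.

\begin{lemma}\label{L}
1) For $X,X'\in\h$ we have $(LX|w_0LX')=\frac1N(X|X')$.

2) Let $V$ be a finite-dimensional $\widetilde G$-module, and put $T_k=\sum_\mu\mu(\widetilde\Theta)^k\mu\in\h$, where $\mu$ runs over the weights of $V$ with multiplicity. Then $LT_k$ is an integer combination of the $\ft$-weights of $V$.
\end{lemma}

\begin{proof}
1) No root has height divisible by $N$, so $\frac1N\sum_{k\bmod N}\Theta^k$ is the orthogonal projection onto $\h$. If $L^T$ denotes the adjoint of $L$, this gives
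$$LL^Tt=\frac1N\sum_{k\bmod N}\pr(C^kt),\qquad t\in\ft.$$
For $|2k|\le h$ the element $\sigma_0^{-1}\sigma_{2k}$ lies in $U_+$ or $U_-$, so $\pr(C^kt)=c^kt$ by \eqref{C}. Any $h$ consecutive powers of $c$ sum to zero.

If $h$ is even, summing over $|k|\le h/2$ gives $N\,LL^T=c^{h/2}$. This element sends $\Delta_k$ to $\Delta_{k+h}$, so it is $w_0$.

If $h$ is odd, only the term $k=N/2$ survives. It equals $\pr(S_1\cdots S_{h+1}c^{N/2}t)$. The factors $S_2,\dots,S_h$ lie in the unipotent radical of the standard parabolic subgroup with Levi roots $\pm\Delta_1$, and $S_1,S_{h+1}$ lie in the Levi subgroup. So $S_2,\dots,S_h$ can be omitted. By Lemma \ref{stokes}, $\pr\circ\,S_1S_{h+1}=c_1$ on $\ft$. Thus $N\,LL^T=c_1c^{N/2}$. This element sends $\Delta_k$ to $\Delta_{1-k}$, so it is again $w_0$.

In both cases $L$ is invertible and $L^Tw_0L=\frac1N$.

2) For all $X\in\g$ we have $(T_k|X)=\operatorname{tr}_V(\widetilde\Theta^kX)$. Hence
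\begin{equation}\label{trace}
(LT_k|t)=\operatorname{tr}_V(\widetilde C^k\,t),\qquad t\in\ft.
\end{equation}
By Lemma \ref{stokes}, $\widetilde C$ preserves an admissible lattice in $V$, and such a lattice is the direct sum of its weight components \cite{St2}. So the diagonal entries of $\widetilde C^k$ in a suitable weight basis are integers.
\end{proof}

\subsection{The Laplace--Borel transform}

Define $\B$ termwise by $\B\lambda^{-\nu}=x^{\nu-1}/\Gamma(\nu)$. It turns $\p_\lambda$ into $-x$, and $\lambda$ into $\p_x$. For a series $f$, let $f_-$ be its part with negative exponents.

\begin{lemma}\label{growth}
Let $f$ be the expansion at infinity of an algebraic function. Suppose the finite singular points of all its branches lie on the line $\operatorname{Re}(e^{\ii\psi}\lambda)=0$. Then $(\B f)(y)$ grows at most polynomially as $y\to\infty$ along the ray $\arg y=\psi$. If moreover all branches are bounded near these points, then $\B f_-$ is absolutely integrable on the ray and
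$$\int\B f_-\,dy=\lim_{\lambda\to0}f_-(\lambda),$$
the limit being taken in the half-plane $|\arg\lambda+\psi|<\frac\pi2$.
\end{lemma}

\begin{proof}
Hankel's formula gives $\B f_-(y)=\frac1{2\pi\ii}\int f_-(\lambda)e^{\lambda y}d\lambda$ over a loop lying outside a large disc. Contract this contour to loops around the cuts $u-e^{-\ii\psi}\mathbb R_{\ge0}$, where $u$ is $0$ or a singular point, with radius $1/|y|$ around $u$. Since $|e^{uy}|=1$, the growth is polynomial.

If $f$ is bounded near $u$, the jump across the cut is $O(|\lambda-u|^\delta)$ for some $\delta>0$. Then $\B f_-=O(|y|^{-1-\delta})$. Integrability at $y=0$ is clear. Finally $f_-(\lambda)=\int\B f_-(y)\,e^{-\lambda y}dy$ in the half-plane, and we let $\lambda\to0$.
\end{proof}

\begin{proposition}\label{link}
We have $v_i(0,-1)=P_i(L\rho)$ for all $i$.
\end{proposition}

\begin{proof}
Let $f(\lambda,\hbar)$ be a scalar series of weight $d$. Comparing the images of a monomial $\hbar^k\lambda^{(d-k)/h}$ shows that
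\begin{equation}\label{borel}
\B\big(\Q f|_{\e=1}\big)(x)=x^{d+h}\,\B\big(f|_{\hbar=-1}\big)(x^N).
\end{equation}
Take $\psi=-h\vartheta_0-\frac\pi2$. The singular points of \eqref{fuchs} have arguments in $h\vartheta_0+\pi\ZZ$. By Thm.\,\ref{family}, Lemma \ref{growth} therefore applies to the components of $K$ and $\lambda K$ at $\hbar=-1$. By \eqref{borel}, $\B M_a$ and its derivative grow at most polynomially along the ray $\arg x=\psi/N$.

So the integral $\int\B M_a\,e^{-\lambda x}dx$ along this ray is defined for $|\arg\lambda+\psi/N|<\frac\pi2$. Here the finitely many terms not integrable at $0$ are transformed by the rule $x^{\nu-1}/\Gamma(\nu)\mapsto\lambda^{-\nu}$. The exponents are not integers, so integration by parts produces no boundary term, and the integral solves \eqref{top}. It thus equals $\Psi_0X$ for some $X\in\g$.

By Watson's lemma the integral has the asymptotic expansion $M_a$ in its half-plane, which in the variable $w$ is exactly $\Omega_0$. Hence $e^{-w\ad_{\Lambda(1)}}X\to t_a$ along every ray of $\Omega_0$. The opening of $\Omega_0$ exceeds $\pi$, so $X=t_a$:
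\begin{equation}\label{laplace}
\Psi_0(\lambda)\,t_a=\int\B M_a\,e^{-\lambda x}\,dx.
\end{equation}

At $\e=1$ we have $\nabla(h\lambda\Lambda-\rho)=h\Lambda+\gr\Lambda=N\Lambda$. So $\av{h\lambda\Lambda-\rho}=N\p_\lambda^{-1}H$ by \eqref{der}. Write $\xi=\xi(\lambda;v(0,-1))=\lambda^{1/h}\Lambda(1)+\xi_-$. Using \eqref{laplace}, and \eqref{borel} with $d=1$, we obtain
$$\pr\big(\Psi_0(\lambda)^{-1}(h\lambda\Lambda-\rho)\big)=h\lambda^{N/h}\Lambda(1)-\int Nx^h\,(\B\xi_-)(x^N)\,e^{-\lambda x}\,dx.$$
The function $\xi$ is locally bounded, because $\ft\to\ft/W$ is a finite map. Let $\lambda\to0$ and substitute $y=x^N$. By Lemma \ref{growth} the result is $-L\rho=-\xi(0)$, for some branch of $\xi$. The claim now follows from \eqref{curve}.
\end{proof}

\subsection{The special point}

\begin{proposition}\label{point}
The elements $L\rho$, $\xi^*$ and $-\xi^*$ are conjugate under $G$.
\end{proposition}

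\begin{proof}
Minus the longest element of the Weyl group of $\h$ permutes the positive roots and preserves heights. So $\xi^*$ and $-\xi^*$ are conjugate.

Let $k,l$ run over the nonzero residues modulo $N$. For a family of vectors $a_l$ write $\hat a_k=\sum_l\zeta^{kl}a_l$. Put
$$b_k=\sum_{\hgt\alpha\,\equiv\,k}\alpha^\vee,$$
the sum being over roots of $\h$ of both signs. Then $b_{-k}=-b_k$ and $\sum_kb_k=0$. The operator $X\mapsto\sum_{\alpha>0}\alpha(X)\alpha^\vee$ commutes with $W$ and has trace $nh$, so it is multiplication by $h$. Hence
\begin{equation}\label{saw}
\sum_{l=1}^h\Big(\frac lN-\frac12\Big)b_l=\sum_{\alpha>0}\Big(\frac{2\hgt\alpha}N-1\Big)\alpha^\vee=-\frac2N\,\rho.
\end{equation}
For $1\le l\le h$ we have the finite Fourier expansion $\frac lN-\frac12=\frac\ii{2N}\sum_k\cot\frac{\pi k}N\,\zeta^{kl}$. Together with \eqref{star} this gives
$$\rho=-\frac\ii4\sum_k\cot\frac{\pi k}N\ \hat b_k,\qquad\xi^*=\frac\ii4\sum_k\cot\frac{\pi k}N\ b_k.$$
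It therefore suffices to find $\iota\in G$ with $\iota\h=\ft$, and a sign independent of $k$, such that
\begin{equation}\label{goal}
L\hat b_k=\pm\,\iota\,b_k\qquad\text{for all }k.
\end{equation}
We do this in types $A$, $B$, $E$, and deduce the other cases by folding.

\smallskip
\emph{Type $A_n$.} Take $V=\CC^h$, with weights $\ve_1,\dots,\ve_h$ numbered so that $\ve_j(\rho)=j-\frac N2$. Then $b_k=\ve_{-k}-\ve_k$ and $\hat b_k=\hat\ve_{-k}-\hat\ve_k$. We have $\widetilde\Theta=s\operatorname{diag}(\zeta^j)$ for a root of unity $s$. Its trace $-s$ equals the integer $\operatorname{tr}\widetilde C$, so $s=\pm1$. By Lemma \ref{L} and \eqref{trace}, $L\hat\ve_k$ lies in the weight lattice and is the traceless part of the diagonal of $(s\widetilde C)^k$. Here we use the basis of $V$ in which the $\varphi_\alpha$ are the standard block embeddings.

Let $J$ be the permutation matrix that reverses this basis, and let $D=\operatorname{diag}((-1)^j)$. Reversing a basis of $\CC^2$ turns $\sm1{-1}10$ into its inverse. So Lemma \ref{stokes} gives $J\widetilde CJ=\widetilde C^{-1}$ for odd $h$, and $J\widetilde CJ=(D\widetilde C^TD)^{-1}$ for even $h$. In both cases the diagonal of $\widetilde C^{-k}$ is the reversed diagonal of $\widetilde C^k$. That is, $L\hat\ve_{-k}=w_0L\hat\ve_k$. Lemma \ref{L} now gives
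$$(L\hat\ve_k|L\hat\ve_l)=\tfrac1N(\hat\ve_k|\hat\ve_{-l})=\delta_{kl}-\tfrac1h=(\ve_k|\ve_l).$$
So $\ve_k\mapsto L\hat\ve_k$ is an isometry between the two weight lattices. The isometry group of this lattice is $\pm W$, and \eqref{goal} follows.

\smallskip
\emph{Type $B_n$.} Take $V=\CC^N$, with weights $\ve_j$, $j\in\ZZ/N$, where $\ve_{-j}=-\ve_j$ and $\ve_j(\rho)\equiv j$. Then $T_k=\hat\ve_k$, $(\hat\ve_k|\hat\ve_l)=-N(\ve_k|\ve_l)$ and $w_0=-1$. By Lemma \ref{L}, the vectors $L\hat\ve_1,\dots,L\hat\ve_n$ are orthonormal in the lattice $\ZZ^n$ spanned by the $\ft$-weights. So $L\hat\ve_k=\iota'\ve_k$ for some $\iota'\in G$ with $\iota'\h=\ft$.

Summing the coroots gives $b_k=\ve_k-\ve_{k/2}$, where $k/2$ is taken modulo $N$. Thus $\hat b_k=\hat\ve_k-\hat\ve_{2k}$, and $L\hat b_k=\iota'(\ve_k-\ve_{2k})=\iota'u\,b_k$. Here $u\in W$ is the signed permutation $\ve_j\mapsto-\ve_{2j}$. This proves \eqref{goal}.

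\smallskip
\emph{Types $E_6$, $E_7$, $E_8$.} Here $N=13,19,31$ is prime. Let $Q\subset P$ be the root and weight lattices, and let $r$ be a primitive root modulo $N$. The point $r\rho/N$ lies on no affine root hyperplane. The points of $\frac1NP$ in the open fundamental alcove are $\rho/N$ and the $(\rho+\varpi)/N$ with $\varpi$ minuscule. They lie in one orbit of $W\ltimes P$, since the stabilizer of the alcove permutes the special vertices transitively. Hence there is $u\in W$ such that
$$\hgt(u\alpha)\equiv r\hgt\alpha\pmod N\qquad\text{for all roots }\alpha.$$
It follows that $ub_k=b_{rk}$, and that every $u$-orbit of roots has length divisible by $h$. In particular $(b_m|b_{mj})=(b_1|b_j)$ for all nonzero residues $m,j$. Therefore
\begin{equation}\label{gram}
(\hat b_k|\hat b_l)=\sum_j(b_1|b_j)\sum_m\zeta^{m(k+lj)}=N(b_1|b_{-k/l})=-N(b_k|b_l).
\end{equation}

We next identify the lattice $Q'$ spanned by the $b_k$. The vector $b_1$ is the sum of the simple roots, which is a root. So the $b_k$ form a $u$-orbit of roots, and $Q'$ is a root lattice whose irreducible components are permuted transitively by $u$. Both the number of roots of $Q'$ and the order of $u$ on $Q'$ are divisible by $h$. The count of roots leaves the following possibilities.
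\begin{itemize}
\item For $E_8$, the type of $Q'$ is $A_5$, $D_6$ or $E_8$. The first two have no automorphism of order $15$. So $Q'=Q$.
\item For $E_7$, the type is $3A_2$, $E_6$ or $E_7$. By \eqref{saw} we have $2\rho\in Q'$, and $\rho$ pairs integrally with $Q'$. The first two lattices have odd discriminant, so they would contain $\rho$. This is impossible, since $(\rho|\rho)=\frac{399}2$. So $Q'=Q$.
\item For $E_6$, the $b_k$ are fixed by the diagram involution $\nu$. So $Q'\subset Q^\nu\cong D_4$, and its type is $A_3$ or $D_4$. The first has no automorphism of order $12$. So $Q'=Q^\nu$.
\end{itemize}

For $E_7$ and $E_8$ we have $w_0=-1$. For $E_6$, the involution $\nu$ fixes $\rho$ and $\Lambda$, so by the uniqueness of $\Phi_0$ it commutes with $L$. Thus $L\hat b_k\in\ft^\nu$. This space is spanned by the $t_a$ with $m_a=1,5,7,11$, so $w_0=c^6$ acts on it as $-1$.

Now apply Lemma \ref{L} to $V=\g$, for which $T_k=\hat b_k$. Together with \eqref{gram}, it shows that $b_k\mapsto L\hat b_k$ is an isometric embedding of $Q'$ into the root lattice of $\ft$. For $E_7$ and $E_8$ the isometry group of $Q$ is $W$. In $E_6$ all subsystems of type $D_4$ are $W$-conjugate, and the stabilizer $W(F_4)$ of one of them induces all its automorphisms. In each case \eqref{goal} follows.

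\smallskip
\emph{The other types.} Let $(\g,\g^\nu)$ be one of the pairs $(A_{2k-1},C_k)$, $(D_{k+1},B_k)$, $(D_4,G_2)$, $(E_6,F_4)$, where $\nu$ is a diagram automorphism. The two algebras have the same $h$, $\rho$, $I_\pm$ and $\Lambda$. By the uniqueness of $\Phi_0$ they have the same $L\rho$. The positive coroots of $\g^\nu$ are the sums over the $\nu$-orbits of positive coroots of $\g$, and the corresponding roots have the same heights. So the two algebras also have the same $\xi^*$.

The Kostant slice of $\g^\nu$ is contained in that of $\g$. Hence two semisimple elements of $\g^\nu$ are conjugate in $\g$ if and only if they are conjugate in $\g^\nu$. The proposition therefore holds for $\g$ if and only if it holds for $\g^\nu$. This covers $C_n$, $D_n$, $F_4$ and then $G_2$.
\end{proof}

By homogeneity and Props.\,\ref{link} and \ref{point},
$$v_i(0,1)=(-1)^{m_i+1}v_i(0,-1)=P_i(-L\rho)=P_i(\xi^*)=v_i^*.$$
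Parts 1) and 2) of Thm.\,\ref{main} now follow from Thm.\,\ref{family}. The theorem is proved.\hfill$\square$

\section{Examples}\label{s4}

\begin{example}[The $A_n$ case]\label{exA}
The eigenvalues of $\xi^*$ are $\frac\ii2\cot\frac{\pi k}N$, $k=1,\dots,h$. So the eigenvalues $y$ of $\xi(\lambda;v^*)$ are the roots of
$$\frac{(y+\frac12)^{h+1}-(y-\frac12)^{h+1}}{h+1}=\lambda.$$
Up to scaling this is the curve of \cite{DYZ}. For $A_4$ it reads $y^5+\frac56y^3+\frac1{16}y=\lambda$.
\end{example}

\begin{example}[The cases $B_n$ and $D_{n+1}$]
Here $\xi^*=\frac\ii2\sum_{k=1}^n\ve_k/\sin\frac{2\pi k}N$. In the matrix realization of \cite{BDY1}, the nonzero eigenvalues of $\xi(\lambda;v^*)$ satisfy
$$\prod_{k=1}^n\Big(y^2+\frac1{4\sin^2\frac{\pi k}{2n+1}}\Big)=\lambda.$$
For $B_3$ and $D_4$ this is $y^6+2y^4+y^2+\frac17=\lambda$, with critical values $\frac17$ and $-\frac1{189}$. In agreement with \eqref{borel}, the dual fundamental series computed in \cite{BDY1} have the exponential factors $e^{x^7/7}$ and $e^{-x^7/189}$ at infinity.
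\end{example}

\section{Concluding remarks}\label{s5}

\subsection{Application to one-point FJRW invariants}

Let $\av{\tau_{a,k}}_g$ be the one-point FJRW invariants of $\g$-type \cite{FJR}, defined for non-simply-laced $\g$ in \cite{LRZ}. We normalize them as in \cite{BDY2}. They vanish unless $m_a+h(k+1)=2Ng-1$. After one integration, the one-point formula of \cite[Sect.\,1.4]{BDY2} reads
\begin{equation}\label{one}
(M_a|\Lambda)=h\lambda^{\frac1h}\delta_{an}+\sum_{g,k}(-1)^{k+1}(-h)^g\Big(\frac{m_a}h\Big)_{k+1}\av{\tau_{a,k}}_g\,\lambda^{-\frac{m_a}h-k-1},
\end{equation}
where $(s)_k=s(s+1)\cdots(s+k-1)$. Define $W$-invariant polynomials $\theta_{a,m}$ on $\h$, of degree $m_a+hm+1$, by
\begin{equation}\label{theta}
\xi_a\big(\lambda;P_1(X),\dots,P_n(X)\big)=h\lambda^{\frac1h}\delta_{an}+\sum_{m\ge0}(-1)^m\Big(\frac{m_a}h\Big)_m\theta_{a,m}(X)\,\lambda^{-\frac{m_a}h-m}.
\end{equation}
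These are genus zero quantities. Indeed, by \eqref{class}, the series $\lambda^{m_a/h}\xi_a'-\delta_{an}$ generates the dispersionless limits of the two-point functions $\Omega_{a,m;1,0}$ of \cite[Sect.\,1.2]{BDY2}. After the rescaling of times made there, this says that $\theta_{a,m}$, written in the coordinates $\theta_{1,0},\dots,\theta_{n,0}$, equals $\p^2\mathcal F_0/\p t^a_m\p t^1_0$, where $\mathcal F_0$ is the genus zero free energy. Thus the $\theta_{a,m}$ form the calibration of the Frobenius manifold used in \cite{DYZ}.

\begin{corollary}\label{fjrw}
Let $\g$ be any simple Lie algebra, and let $2g-1=m_a+hm$ with $m\ge0$. Then
$$\av{\tau_{a,\,2g-1+m}}_g=\theta_{a,m}\bigg(\frac1{2\sqrt h}\sum_{\alpha>0}\cot\Big(\frac{\pi\hgt\alpha}{h+1}\Big)\,\alpha^\vee\bigg).$$
For each $a$, the series $\sum(-1)^m(\frac{m_a}h)_m\av{\tau_{a,2g-1+m}}_g\,x^g$, taken over all such pairs $(g,m)$, is an algebraic function of $x$.
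\end{corollary}

\begin{proof}
Insert \eqref{theta} with $X=\xi^*$ into part 1) of Thm.\,\ref{main}, and compare with \eqref{one}. Since $(s)_m(s+m)_{2g}=(s)_{m+2g}$, we get $\theta_{a,m}(\xi^*)=(-h)^g\av{\tau_{a,2g-1+m}}_g$, and $\theta_{a,m}(\xi^*)=0$ when the degree is odd. The first claim follows because $\theta_{a,m}$ has degree $2g$. The generating series is $\lambda^{-1/h}\xi_a(\lambda;v^*)-h\delta_{an}$ with $x=-h\lambda^{-2/h}$, so it is algebraic.
\end{proof}

For $A_4$, Example \ref{exA} gives $\theta_{1,0}=\frac16$ and $\theta_{3,0}=\frac{11}{3600}$ at the special point, as in \cite{DYZ}. For $E_7$ and $E_8$ we have $\theta_{1,0}(X)=\frac12(X|X)$, and Lemma \ref{L} gives $(\xi^*|\xi^*)=-(\rho|\rho)/N=-nh/12$. So the corollary returns the known genus one value $\av{\tau_{1,1}}_1=n/24$.

\subsection{Dominant equations}

The dual fundamental series $\phi_{a;a}$ of \cite{BDY1} is the coefficient of $\ad_{I_+}^{2m_a}\gamma^a$ in $\B M_a$. Let $r_a$ be the least order of a homogeneous linear ODE with polynomial coefficients that it satisfies. It is conjectured in \cite{BDY1} that $r_a\le n$, that $x=0$ is a regular singular point of this ODE, and that $r_a=h-1$ when $h$ is prime.

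The first two statements follow from a theorem of \cite{BDY1}: the dual topological ODE is equivalent to a first order system of rank $n$ for these coefficients, and this system is Fuchsian at $x=0$ (see also \cite[Sect.\,3]{DYZ}). The number $h$ is prime only for $\g=A_{h-1}$. So the third statement is contained in the next proposition, which is a short consequence of known differential Galois groups.

\begin{proposition}
Suppose the exponents of $\g$ are distinct. For $A_{2k-1}$, $D_{2k+1}$ and $E_6$, the number $r_a$ is the number of exponents with the same parity as $m_a$. For $B_3$ we have $(r_1,r_2,r_3)=(2,1,2)$. In all other cases $r_a=n$.
\end{proposition}

\begin{proof}
By Kamgarpour and Sage \cite{KS}, and by Katz \cite{Ka} in type $A$, the differential Galois group of $\p_\lambda+\Lambda$ is connected. Its Lie algebra $\g'$ is $C_k\subset A_{2k-1}$, $B_{2k}\subset D_{2k+1}$, $F_4\subset E_6$ or $G_2\subset B_3$ in the listed cases, and $\g'=\g$ otherwise.

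Let $V$ be whichever of $\g'$ and $\g'^\perp$ contains $\gamma^a$. It is an irreducible $\g'$-module. So $V[\lambda]$ is an irreducible connection on the affine line. It is therefore a simple module over the Weyl algebra generated by $x=-\p_\lambda-\ad_\Lambda$ and $\p_x=\lambda$.

The map $X\mapsto\B(M_a|X)$ is a module homomorphism. It sends $\gamma^a$ to a nonzero multiple of $\phi_{a;a}\neq0$, so it is injective on $V[\lambda]$. Hence $r_a$ is the rank of $V[\lambda]$ over $\CC(x)$, which is the number of independent $V$-valued solutions of the dual topological ODE. By the theorem of \cite{BDY1} just quoted, a solution is freely determined by its pairings with $\gamma^1,\dots,\gamma^n$ at one point $x\ne0$. So $r_a$ is the number of $\gamma^i$ lying in $V$, which gives the stated values.
\end{proof}

\end{document}
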